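\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tGD}{t^{\mathsf{GD}}_{\mathrm{mix}}}
\newcommand{\tSS}{t^{\mathsf{SS}(\sigma)}_{\mathrm{mix}}}
\newcommand{\tID}{t^{\mathsf{SS}(\mathrm{id})}_{\mathrm{mix}}}
\newcommand{\tRS}{t^{\mathsf{RS}}_{\mathrm{mix}}}

\title{The Worst-Case Ratio of the Mixing Times of\\ Systematic and Random Scan Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gibbs sampler for an $n$-dimensional distribution $\pi$ can update its sites at random (Glauber dynamics) or in repeated sweeps (systematic scan). Let $\Lambda=\log(1/\pi_{\min})$. Gaitonde and Mossel showed that if Glauber dynamics mixes in $t$ steps, then every scan mixes in $O(nt\Lambda)$ sweeps, and asked whether the factor $\Lambda$ can be removed. They also showed that if some scan mixes in $t$ sweeps, then Glauber dynamics mixes in $\widetilde O(n^6t^4)\Lambda$ steps; later work gives $O(n^2t^2\Lambda)$. We improve this converse to $O(nt\Lambda)$. We then prove that the bound $O(nt\Lambda)$ is sharp in both directions, simultaneously in all three parameters, already for binary spins. In particular, either chain can mix in polynomial time while the other needs exponential time. Finally, we strengthen the forward comparison using the log-Sobolev constant, which replaces $\Lambda$ by $\log\Lambda$. The loss in the entropy contraction rate is quadratic in the interaction degree, where a recent bound of Blanca and Rafid is exponential, and it is an absolute constant if the order is reshuffled between sweeps.
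\end{abstract}

\section{Introduction}

Let $\pi$ be a distribution on a finite product space $\mathcal X_1\times\cdots\times\mathcal X_n$. The Gibbs sampler approaches $\pi$ by redrawing one coordinate at a time from its conditional law given the others. To run it, one has to decide which coordinate comes next. \emph{Glauber dynamics} picks a uniformly random coordinate at each step. The \emph{systematic scan} goes through all coordinates in a fixed order $\sigma$ and then repeats this sweep. The \emph{reshuffled scan} draws a new uniformly random order for each sweep.

Most mixing theorems concern Glauber dynamics, while many implementations use sweeps. One therefore wants to transfer guarantees between the chains without assumptions on $\pi$. For spectral gaps, this problem is now understood up to constants in both directions \cite{GM,Kwon}. For mixing times, the known comparisons leave a factor $\log(1/\pi_{\min})$ undetermined in one direction, and further polynomial factors in the other. This logarithm is at least of order $n$ for a distribution of full support on $\{0,1\}^n$.

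We close both gaps and refine the forward comparison:
\begin{enumerate}
\item A log-Sobolev inequality for Glauber dynamics makes every scan contract entropy. The loss is the square of the interaction degree for a fixed order, and a constant for the reshuffled scan.
\item The mixing time of Glauber dynamics is at most $O(n\log(1/\pi_{\min}))$ times that of any one scan.
\item In each direction, the worst-case ratio of the two mixing times has order exactly $n\log(1/\pi_{\min})$.
\end{enumerate}

\subsection{Background and Our Results}

We count $\tGD(\varepsilon)$ in single updates. The mixing times $\tSS(\varepsilon)$ and $\tRS(\varepsilon)$ of the systematic and reshuffled scans are counted in sweeps. An omitted $\varepsilon$ equals $1/4$. Let $\pi_{\min}$ be the smallest nonzero probability under $\pi$, and put $\Lambda=\log(1/\pi_{\min})$. The two main theorems of Gaitonde and Mossel \cite{GM} give, for every $\sigma$,
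\begin{equation}\label{eq:GM}
\tSS=O\big(n\,\tGD\,\Lambda\big),\qquad
\tGD=\widetilde O\big(n^6(\tSS)^4\big)\,\Lambda .
\end{equation}
They show that the first bound is tight apart from $\Lambda$, and ask whether $\Lambda$ can be removed by comparing modified log-Sobolev constants. Inserting the sharp spectral gap comparison of Kwon \cite{Kwon} into their argument improves the second bound to $O(n^2(\tSS)^2\Lambda)$.

Our first theorem contains the first bound in \eqref{eq:GM}. Let $\gamma$ and $\alpha$ be the spectral gap and log-Sobolev constant of Glauber dynamics. Let $\Delta\le n-1$ be such that each single-site update commutes with all but at most $\Delta$ of the others. For a spin system on a graph, one can take $\Delta$ to be the maximum degree.

\begin{theorem}\label{thm:forward}
For every order $\sigma$ and every $0<\varepsilon\le1/2$, with $\kappa=\Delta^2$,
\[
\tSS(\varepsilon)\le\left\lceil\min\left\{
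\Big(1+\frac{\kappa}{n\gamma}\Big)\log\frac1{4\varepsilon^2\pi_{\min}},\ 
\Big(1+\frac{\kappa}{n\alpha}\Big)\log\frac{\Lambda}{2\varepsilon^2}
\right\}\right\rceil .
\]
The same bound holds for $\tRS(\varepsilon)$ with $\kappa=3$, whatever the value of $\Delta$.
\end{theorem}

For a fixed order, the first term of the minimum is known \cite{AAV,BR}; our contribution is the second. For example, suppose that $\alpha=\Omega(1/n)$ and $\Lambda=\mathsf{poly}(n)$. Then every scan mixes in $O((1+\Delta^2)\log n)$ sweeps, and the reshuffled scan mixes in $O(\log n)$ sweeps even when all sites interact.

Our second theorem makes the converse linear in both $n$ and the mixing time.

\begin{theorem}\label{thm:converse}
For every order $\sigma$ we have $1/\gamma\le 6n\,\tSS$. Consequently, for $0<\varepsilon<1$,
\[
\tGD(\varepsilon)\le\left\lceil 6n\,\tSS\,\log\frac1{\varepsilon\pi_{\min}}\right\rceil .
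\]
Both statements also hold with $\tRS$ in place of $\tSS$.
\end{theorem}

Thus each of $\tGD$ and $\tSS$ is at most $O(n\Lambda)$ times the other. Our main result is that neither comparison can be improved by more than a constant.

\begin{theorem}\label{thm:sharp}
There are absolute constants $c,C,n_0>0$ with the following property. Let $n\ge n_0$, and let $T,K$ be integers with $n^2\le T\le 2^{n/100}$ and $n\le K\le2^{n/100}$. Each of the following holds for some distribution on $\{0,1\}^n$ with $\Lambda\le CK$:
\begin{enumerate}
\item[(i)] $\tGD\le CT$ and $\tID\ge c\,nTK$;
\item[(ii)] $\tID\le CT$ and $\tGD\ge c\,nTK$.
\end{enumerate}
\end{theorem}

Together, the theorems show that for large $n$ and $Cn\le L\le2^{n/100}$,
\[
\sup_{\pi:\,\Lambda\le L}\frac{\tID}{\tGD}=\Theta(nL)
\qquad\text{and}\qquad
\sup_{\pi:\,\Lambda\le L}\frac{\tGD}{\tID}=\Theta(nL).
\]
Part (i) answers the question of \cite{GM} in the negative: no method can remove $\Lambda$ from \eqref{eq:GM}. With $K=n$, it shows that a scan can need $\Omega(n^3)$ times as many updates as Glauber dynamics when $\pi_{\min}=2^{-O(n)}$. With $T=n^2$ and $K=\lfloor 2^{n/100}\rfloor$, the two parts show that polynomial mixing of either chain does not imply polynomial mixing of the other. Our examples use hard constraints and many-body interactions, and they are tailored to the scan order. They do not rule out better comparisons for special classes of models.

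\subsection{Overview of Techniques}

\noindent\textbf{From Glauber Dynamics to Scans.}
Arguments about products of projections charge the squared length of each move to a decrease in variance. We observe that the forward comparison needs no linear structure. In Hellinger distance, the updates are still nonexpansive, and each squared move is paid for by a decrease in entropy. The proof of the detectability lemma in \cite{AAV} can be carried out using only these properties. For a random order, we replace commutation by a leave-one-out argument. Deleting one update changes the later iterates by at most the length of that move, and the deleted site is then distributed like the next site to be updated.

\medskip\noindent\textbf{From Scans to Glauber.}
Fast mixing says rather little about the operator norm of one sweep, and passing through this norm costs a square. It does give a constant bound on the norm of the whole run. We apply the quantum union bound \cite{Gao,OV} to this long product.

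\medskip\noindent\textbf{Lower Bounds.}
Both examples have $\Theta(K)$ levels of geometrically increasing weight, and every level has a shortcut to equilibrium. One chain finds a shortcut in time $O(T)$. The other almost never does, and it spends time $\Omega(nT)$ per level. In (i), the shortcuts leave from states that the scan vacates just before it could use them. In (ii), a shortcut requires many updates in the right order, and a wrong update diverts the chain to a nearby level.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes notation and collects standard facts. Section~\ref{sec:compare} proves Theorems~\ref{thm:forward} and~\ref{thm:converse}. Section~\ref{sec:opt} proves Theorem~\ref{thm:sharp}.

\subsection{Related Work}

Roberts and Rosenthal \cite{RR} and He, De Sa, Mitliagkas, and R\'e \cite{HDMR} found polynomial separations between the two chains. The stars in our first example are weighted versions of their hardcore model on the complete graph. The ladders in our second example resemble the ``sequence of dependencies'' of \cite{HDMR}.

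Chlebicka, \L atuszy\'nski, and Miasojedow \cite{CLM} proved that the spectral gaps of the random and systematic scans are positive or zero together. The comparisons of \cite{GM} were extended to other component-wise samplers by Kwon, Jones, and Qin \cite{KJQ} and sharpened by Kwon \cite{Kwon}. Kwon also points out that, for Gibbs updates, the sharp gap comparisons follow from the detectability lemma \cite{AAV} and the quantum union bound \cite{Gao,OV}. These results concern the norm of a single sweep. The projection inequality behind Theorem~\ref{thm:converse} is thus known, and the new step is to use it at the scale of the mixing time.

The work closest to Theorem~\ref{thm:forward} is that of Blanca and Rafid \cite{BR}. They assume approximate tensorization of entropy, marginals bounded below by $b$, and connectivity under all pinnings. They obtain entropy contraction for every scan with a loss of $\Delta(6\log(1/b)/b^6)^\Delta$. Corollary~\ref{cor:AT} reduces this to $\Delta^2(2+\log(1/b))$ and does not use connectivity under pinnings. Deriving discrete-time entropy contraction from a log-Sobolev inequality goes back to Miclo \cite{Miclo}.

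Random orders have been studied extensively in optimization; see, e.g., \cite{SLY}. Our leave-one-out step adapts the idea of algorithmic stability \cite{BE}, and a related coupling is used for sampling without replacement in \cite{NJN}. A very recent preprint \cite{RPCD}, whose text we have not seen, concerns the tight complexity of randomly permuted coordinate descent. It may overlap with the variance bound for the reshuffled scan in Theorem~\ref{thm:forward}, and we claim no priority for that case.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gibbs Samplers and Functional Inequalities}

All chains run on the support of $\pi$. We assume that the support has at least two points and is connected under single-site changes. Unless stated otherwise, norms, inner products, $\Var$, and $\Ent(f)=\E_\pi[f\log f]-\E_\pi[f]\log\E_\pi[f]$ are taken with respect to $\pi$.

The update at site $i$ is the operator $\sP_if(x)=\E_\pi[f(X)\mid X_{-i}=x_{-i}]$. It is the orthogonal projection onto the functions of $x_{-i}$. If the current state has density $f$ with respect to $\pi$, then it has density $\sP_if$ after site $i$ is updated. After a sweep in the order $\sigma(1),\ldots,\sigma(n)$, the density is
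\[
\sP_\sigma f:=\sP_{\sigma(n)}\cdots\sP_{\sigma(1)}f .
\]
Glauber dynamics has the positive semidefinite kernel $\sP_{\mathsf{GD}}=\frac1n\sum_i\sP_i$. Put
\[
D(g)=\sum_{i=1}^n\|g-\sP_ig\|^2=n\langle g,(I-\sP_{\mathsf{GD}})g\rangle .
\]
Then $\gamma$ and $\alpha$ are the largest constants such that, for all $g$,
\begin{equation}\label{eq:FI}
D(g)\ge n\gamma\Var(g),\qquad D(g)\ge n\alpha\Ent(g^2).
\end{equation}

\subsection{Mixing Times}

The $\varepsilon$-mixing time is the first time at which the law of the chain is within total variation distance $\varepsilon$ of $\pi$ from every starting state. By \cite[Theorems 12.4 and 12.5]{LP},
\begin{equation}\label{eq:rel}
(1/\gamma-1)\log2\le\tGD,\qquad
\tGD(\varepsilon)\le\left\lceil\frac1\gamma\log\frac1{\varepsilon\pi_{\min}}\right\rceil .
\end{equation}
If $\mu$ has density $f$, then the Cauchy--Schwarz and Pinsker inequalities give
\begin{equation}\label{eq:TV}
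d_{\mathsf{TV}}(\mu,\pi)^2\le\min\{\Var(f)/4,\ \Ent(f)/2\}.
\end{equation}
We also need the following standard fact, which does not require reversibility.

\begin{lemma}\label{lem:norm}
Let $W$ be a Markov kernel with stationary law $\pi$, each of whose rows is within total variation distance $1/4$ of $\pi$. Then $\|Wf\|^2\le\frac12\|f\|^2$ whenever $\E_\pi f=0$.
\end{lemma}
\begin{proof}
Any two rows are within distance $1/2$, so $W$ shrinks the oscillation $\max g-\min g$ of any function $g$ by a factor of at least $2$. The adjoint $W^*$ is a Markov kernel and does not increase oscillation. A nonzero mean-zero eigenfunction of $W^*W$ has positive oscillation, so its eigenvalue is at most $1/2$.
\end{proof}

\section{Spectral and Entropic Comparisons of Scans}\label{sec:compare}

\subsection{From Glauber to All Scans}

All cases of Theorem~\ref{thm:forward} follow from one statement about metric spaces.

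\begin{theorem}\label{thm:metric}
Let $(\mathcal F,d)$ be a metric space, and let $\sP_1,\ldots,\sP_n:\mathcal F\to\mathcal F$ be idempotent maps with fixed-point sets $V_1,\ldots,V_n$. Suppose that $\Phi:\mathcal F\to[0,\infty)$ and $\lambda>0$ satisfy, for all $f,g,i$,
\begin{enumerate}
\item[(a)] $d(\sP_if,\sP_ig)\le d(f,g)$;
\item[(b)] $d(f,\sP_if)^2\le\Phi(f)-\Phi(\sP_if)$;
\item[(c)] $\lambda\Phi(f)\le\sum_j d(f,V_j)^2$.
\end{enumerate}
If each map commutes with all but at most $\Delta$ of the others, then for every $\sigma$,
\begin{equation}\label{eq:fixed}
\Phi(\sP_\sigma f)\le\frac{\Delta^2}{\Delta^2+\lambda}\,\Phi(f).
\end{equation}
With no commutation assumption, a uniformly random $\sigma$ satisfies
\begin{equation}\label{eq:random}
\E\,\Phi(\sP_\sigma f)\le\frac{3}{3+\lambda}\,\Phi(f).
\end{equation}
\end{theorem}

We give the applications first.

\begin{proof}[Proof of Theorem~\ref{thm:forward}]
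Let $\mathcal F$ be the set of probability densities with respect to $\pi$. For $d(f,g)=\|f-g\|$, $\Phi=\Var$, and $\lambda=n\gamma$, properties (a)--(c) follow from orthogonality and \eqref{eq:FI}.

Next take $d(f,g)=\|\sqrt f-\sqrt g\|$, $\Phi=\Ent$, and $\lambda=n\alpha$. Here $d(f,g)^2=2-2\E_\pi\sqrt{fg}$, so (a) follows from $\sP_i\sqrt{fg}\le\sqrt{\sP_if\cdot\sP_ig}$. For (b), use that $\sP_if$ is a function of $x_{-i}$ and that $\log u\ge2(1-u^{-1/2})$:
\[
\Ent(f)-\Ent(\sP_if)=\E_\pi\Big[f\log\frac f{\sP_if}\Big]\ge2-2\E_\pi\sqrt{f\,\sP_if}=d(f,\sP_if)^2 .
\]
If $g\in V_j$, then $\sqrt g$ is a function of $x_{-j}$. Hence $d(f,V_j)\ge\|\sqrt f-\sP_j\sqrt f\|$, and (c) follows from \eqref{eq:FI}.

In both cases, Theorem~\ref{thm:metric} shows that each sweep multiplies the expected value of $\Phi$ by at most
\[
\frac{\kappa}{\kappa+\lambda}\le\exp\Big(-\frac1{1+\kappa/\lambda}\Big).
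\]
The density of a point mass has variance at most $1/\pi_{\min}$ and entropy at most $\Lambda$. Now apply \eqref{eq:TV}. For the reshuffled scan, apply it conditionally on the orders and use the convexity of $d_{\mathsf{TV}}(\cdot,\pi)^2$.
\end{proof}

\begin{corollary}\label{cor:AT}
Let $\Ent_i$ denote entropy under the conditional law of site $i$ given the others. Suppose that $\Ent(f)\le A\sum_i\E_\pi[\Ent_i(f)]$ for all $f\ge0$, and that all nonzero probabilities in these conditional laws are at least $b$. Then
\[
\tSS\le\Big\lceil\big(1+A\Delta^2(2+\log(1/b))\big)\log(8\Lambda)\Big\rceil
\]
for every $\sigma$. The same bound holds for $\tRS$ with $3$ in place of $\Delta^2$.
\end{corollary}
\begin{proof}
By \cite[Theorem A.1]{DS}, a finitely supported law $\mu$ with smallest atom $\mu_*\le 1/2$ satisfies
\[
\Ent_\mu(g^2)\le\frac{\log(1/\mu_*-1)}{1-2\mu_*}\Var_\mu(g),
\]
where the coefficient is read as $2$ at $\mu_*=1/2$. With $u=1/\mu_*-1$, the coefficient equals $\log u+\frac{2\log u}{u-1}\le2+\log(1/\mu_*)$. Applying this to the nondegenerate conditional laws gives $1/(n\alpha)\le A(2+\log(1/b))$. Now use Theorem~\ref{thm:forward}.
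\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:metric}]
Put $f_0=f$, $f_t=\sP_{\sigma(t)}f_{t-1}$, and $\delta_t=d(f_{t-1},f_t)$. By (b), the sequence $\Phi(f_t)$ is nonincreasing and
\begin{equation}\label{eq:budget}
\sum_{t=1}^n\delta_t^2\le\Phi(f)-\Phi(f_n).
\end{equation}

For \eqref{eq:fixed} we follow the scheme of \cite{AAV}. Relabel so that $\sigma$ is the identity, and write $i\sim j$ if $\sP_i$ and $\sP_j$ do not commute. We have $d(f_j,V_j)=0$. Let $i>j$. If $i\not\sim j$, then $\sP_i$ maps $V_j$ into itself, so $d(f_i,V_j)\le d(f_{i-1},V_j)$ by (a). If $i\sim j$, then $d(f_i,V_j)\le d(f_{i-1},V_j)+\delta_i$. By (c) and Cauchy--Schwarz,
\[
\lambda\Phi(f_n)\le\sum_j\Big(\sum_{i\sim j}\delta_i\Big)^2\le\Delta^2\sum_i\delta_i^2 .
\]
Together with \eqref{eq:budget}, this proves \eqref{eq:fixed}.

Now let $\sigma$ be uniform, and put $a_t=\E\delta_t^2$ and $a_{n+1}=0$. Fix $t\in[n]$. We bound the distance from $f_t$ to each $V_{\sigma(s)}$. It is zero for $s=t$. For $s>t$, the tuple $(\sigma(1),\ldots,\sigma(t),\sigma(s))$ has the law of the first $t+1$ entries of $\sigma$, so
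\[
\E\,d(f_t,V_{\sigma(s)})^2\le\E\,d(f_t,\sP_{\sigma(s)}f_t)^2=a_{t+1}.
\]
For $s<t$, let $g$ be obtained from $f$ by performing the first $t$ updates with the $s$th omitted. The points $g$ and $f_t$ are the images of $f_{s-1}$ and $f_s$ under the same maps, so $d(f_t,g)\le\delta_s$ by (a). Moving $\sigma(s)$ to the end of $(\sigma(1),\ldots,\sigma(t))$ preserves the law of this tuple, so $\E\,d(g,\sP_{\sigma(s)}g)^2=a_t$. Hence
\[
\E\,d(f_t,V_{\sigma(s)})^2\le2a_s+2a_t .
\]
Summing over $s$ and using (c) gives
\[
\lambda\,\E\Phi(f_n)\le\lambda\,\E\Phi(f_t)\le2\sum_{s<t}a_s+2(t-1)a_t+(n-t)a_{t+1}.
\]
When we sum over $t$, the coefficient of $a_s$ on the right is at most $2(n-s)+2(s-1)+(n-s+1)\le3n$. Therefore $\lambda\,\E\Phi(f_n)\le3\sum_sa_s$, and \eqref{eq:budget} gives \eqref{eq:random}.
\end{proof}

\subsection{From Scans to Glauber}

The next lemma is a form of the quantum union bound \cite{Gao,OV}; compare \cite{Kwon} for a single sweep. We include its short proof.

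\begin{lemma}\label{lem:union}
Let $Q=\sP_{i_L}\cdots\sP_{i_1}$, where each index occurs at most $t$ times. If $\|f\|=1$ and $\rho=\langle f,Qf\rangle$, then $1-\rho\le(1+\rho)\,t\,D(f)$.
\end{lemma}
\begin{proof}
Let $f_0=f$, $f_s=\sP_{i_s}f_{s-1}$, and $v_s=f_{s-1}-f_s$. Then $v_s$ is orthogonal to the range of $\sP_{i_s}$, and $\sum_s\|v_s\|^2=1-\|Qf\|^2\le1-\rho^2$. Thus
\[
1-\rho=\sum_s\langle f,v_s\rangle=\sum_s\langle f-\sP_{i_s}f,v_s\rangle\le\sqrt{t\,D(f)\,(1-\rho^2)} .
\]
The claim is trivial if $\rho=1$. Otherwise, square and divide by $1-\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $t$ be the mixing time of the systematic or reshuffled scan, and let $W$ be the kernel of $t$ sweeps. Choose $f$ with $\E_\pi f=0$, $\|f\|=1$, and $D(f)=n\gamma$. Lemma~\ref{lem:norm} gives $\langle f,Wf\rangle\le2^{-1/2}$. The kernel $W$ is a product in which each $\sP_i$ occurs $t$ times, or an average of such products. So one such product $Q$ has $\langle f,Qf\rangle\le2^{-1/2}$, and Lemma~\ref{lem:union} yields
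\[
tn\gamma\ge\frac{1-2^{-1/2}}{1+2^{-1/2}}>\frac16 .
\]
The bound on $\tGD(\varepsilon)$ follows from \eqref{eq:rel}.
\end{proof}

\section{Optimality of Results}\label{sec:opt}

This section proves Theorem~\ref{thm:sharp}. Throughout, $n$ is sufficiently large and $m=\lfloor n/24\rfloor$, so that $T,K\le2^{m/4}$. All implied constants are absolute.

We describe distributions by positive weights $w$ on induced subgraphs of a hypercube. Suppose a coordinate is updated at a vertex $x$. If flipping it gives another vertex $y$ of the subgraph, the chain moves to $y$ with probability $w(y)/(w(x)+w(y))$, and we say that the edge $xy$ is updated. Otherwise the chain stays at $x$.

We will use a long induced path, or \emph{snake} \cite{Kautz}, in $\{0,1\}^{2m}$. Take a Hamiltonian path $g_0,g_1,\ldots$ of $\{0,1\}^m$, and put $s_{2j}=(g_j,g_j)$ and $s_{2j+1}=(g_{j+1},g_j)$. Vertices whose indices have equal parity are not adjacent. If $s_{2k}$ is adjacent to $s_{2j+1}$, then they agree in one half, so $k\in\{j,j+1\}$. Hence $s_0,\ldots,s_{2^{m+1}-2}$ is an induced path.

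\subsection{From Hitting Times to Mixing Times}

A \emph{core} consists of a set $S\subseteq\{0,1\}^N$ with $N\le n/2$, positive weights $w$ on $S$, and a set of \emph{exits} $E\subseteq S$ that meets every connected component of $S$. Its Glauber dynamics picks $i\in[n]$ uniformly and updates coordinate $i$, doing nothing if $i>N$. Its scan updates $1,\ldots,N$ in order. Let $\tau^{\mathsf{GD}}$ and $\tau^{\mathsf{SS}}$ be the hitting times of $E$, where the scan is observed \emph{only between sweeps}.

\begin{lemma}\label{lem:core}
For every core there is a distribution $\pi$ on $\{0,1\}^n$ with connected support and $\Lambda\le\log(w_{\max}/w_{\min})+O(n)$ such that:
\begin{enumerate}
\item[(a)] For either dynamics, if $\Pr_x(\tau\le t)\le1/2$ for some $x\in S$, then the corresponding mixing time for $\pi$ exceeds $t$.
\item[(b)] $\tGD=O(\max_x\E_x\tau^{\mathsf{GD}}+n\log n)$ and $\tID=O(\max_x\E_x\tau^{\mathsf{SS}}+1)$.
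\end{enumerate}
\end{lemma}
\begin{proof}
Scale so that $w_{\max}=1$, and let $B=2^n$. Write a configuration as $(x,z,y)$, with $N$, $n-N-2$, and $2$ bits respectively. Let $\pi$ be proportional to the following weights, and zero elsewhere:
\[
\begin{array}{c|l|c}
\text{tier}&\text{configurations}&\text{weight}\\\hline
0&(x,0,00),\ x\in S&w(x)\\
1&(x,z,00),\ x\in E,\ |z|=1&B\\
2&(x,z,10),\ x\in E,\ |z|=1&B^2\\
3&(x,z,11),\ x\text{ and }z\text{ arbitrary}&B^3
\end{array}
\]
The support is connected, the bound on $\Lambda$ holds, and tier 3 has probability at least $1-3/B$. In tier 0, each chain follows its core dynamics, and it can leave only by updating a bit of $z$ while $x\in E$. In the setting of (a), it is therefore in tier 0 at time $t$ with probability at least $1/2$. This proves (a).

For (b), let $H$ be the relevant maximal expected hitting time. A Glauber step from an exit leaves tier 0 with probability at least $1/3$. So does a sweep whose first $N$ updates end at an exit. The expected time to leave tier 0 is thus at most $3(H+1)$.

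Call an update \emph{bad} if it chooses between two different tiers and picks the lower one. Given the past, this has probability at most $1/B$. Suppose the chain is outside tier 0 and no bad update occurs. Then an update of $y_1$, followed at any later time by an update of $y_2$, puts it in tier 3. From then on it agrees with the chain that keeps $y=11$ and replaces every other selected bit by a fair coin. By coupon collecting and a union bound over bad updates, the law of a chain started outside tier 0 is within $1/8$ of $\pi$ after $t_1=O(n\log n)$ Glauber steps, or after $t_1=3$ sweeps. Further updates cannot increase this distance. Markov's inequality and the strong Markov property now bound the mixing time by $\lceil24(H+1)\rceil+t_1$.
\end{proof}

\subsection{Fast Glauber Dynamics and a Slow Scan}

\noindent\textbf{Construction.}
Let $p=n/T\le1/n$ and
\[
I=\{2^{-m},2^{-m+1},\ldots,2^{-1}\}\cup\{1,2,\ldots,m\}.
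\]
We define a weighted graph $G$. For each $0\le\ell\le K$, it has a star with \emph{hub} $h_\ell$ and \emph{leaves} $v_{\ell,i}$, $i\in I$, with weights
\[
w(h_\ell)=p\,64^\ell,\qquad w(v_{\ell,i})=64^\ell(m/i)^2 .
\]
For $\ell<K$ and $i\le m/2$, join $v_{\ell,i}$ to $v_{\ell+1,2i}$ by a path with three new interior vertices. The endpoint weights have ratio $16$, and we let the weight double along each of the four edges. The exits are all the hubs and all the leaves $v_{K,i}$. We have $\log(w_{\max}/w_{\min})=O(K)$.

To embed $G$ in $\{0,1\}^{6m}$, use $4m$ \emph{star coordinates} indexed by $I\times\{0,1\}$, listed in increasing order of $i\in I$, followed by $2m$ snake coordinates. Let $e_i^\ell$ be the basis vector with index $(i,\ell\bmod2)$. Put $h_\ell=(0,s_{2\ell})$ and $v_{\ell,i}=(e_i^\ell,s_{2\ell})$. The interior vertices of the path leaving $v_{\ell,i}$ are
\[
(e_i^\ell,\ s_{2\ell+1}),\qquad(e_i^\ell+e_{2i}^{\ell+1},\ s_{2\ell+1}),\qquad(e_{2i}^{\ell+1},\ s_{2\ell+1}).
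\]
The vertices at an even snake position induce a star, and those at an odd position induce disjoint three-vertex paths. Vertices at consecutive positions are adjacent exactly when their star coordinates agree. So $G$ is an induced subgraph.

Finally, we duplicate the coordinates in order to make the sweep reversible. The core is
\[
S=\{(x',x'')\in\{0,1\}^{6m}\times\{0,1\}^{6m}:x'\oplus x''\in G\},
\]
with weights and exits determined by $x=x'\oplus x''$. Its $12m\le n/2$ coordinates are ordered as $x'_1,\ldots,x'_{6m},x''_{6m},\ldots,x''_1$. Paths in $G$ lift to $S$, so every component has an exit. Updating either $x'_j$ or $x''_j$ acts on $x$ as the update $\sP_j$ for $(G,w)$. It therefore suffices to follow $x$. Glauber dynamics selects each coordinate of $x$ with probability $2/n$, and one sweep has kernel
\[
R=\sP_1\cdots\sP_{6m}\,\sP_{6m}\cdots\sP_1,
\]
which is reversible with respect to $w$.

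\medskip\noindent\textbf{Glauber Dynamics.}
Deleting the hubs splits $G$ into paths, which we call \emph{strands}. A strand $x_1,\ldots,x_J$ has $J\le8m$ vertices, and the weight doubles at each step along it. Its last vertex is a leaf $v_{\ell,i}$ with $\ell=K$ or $i>m/2$.

\begin{lemma}\label{lem:GDfast}
For this core, $\max_x\E_x\tau^{\mathsf{GD}}=O(T)$.
\end{lemma}
\begin{proof}
Set $F=0$ on the exits, and $F(x_j)=2n(J-j)+10n/p$ on the other vertices of each strand. From $x_j$ with $j<J$, the chain moves forward with probability $4/(3n)$ and backward with probability at most $2/(3n)$. A move to a hub only lowers $F$. So the expected change in $F$ is at most $-4/3$.

If $x_J$ is not an exit, it is a leaf with $i>m/2$, and the chain moves to its hub with probability at least $\frac2n\cdot\frac p{p+4}\ge\frac{2p}{5n}$. The expected change in $F$ is then at most $4/3-4$. Thus $F$ drops by at least $1$ in expectation at each step before $\tau^{\mathsf{GD}}$, which gives $\E_x\tau^{\mathsf{GD}}\le\max F\le16nm+10T=O(T)$.
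\end{proof}

\noindent\textbf{The Scan.}
Define the \emph{height} of a leaf by $\phi(v_{\ell,i})=\ell-\log_2i$. All leaves on a strand have the same height, and we assign this height to the whole strand. Put $\phi(h_\ell)=\phi(v_{\ell,2^{-m}})$. The weights are chosen so that the height diffuses at rate $O(p/m^2)$ everywhere.

\begin{lemma}\label{lem:cosh}
Let $\beta=\log16$. There is an absolute constant $C_1\ge1$ such that, with $\eta=C_1p/m^2$,
\[
\sum_yR(x,y)\cosh\big(\beta(\phi(y)-\phi(x))\big)\le1+\eta\qquad\text{for all }x\in G .
\]
Moreover, from every $x$, a sweep ends at a hub with probability at most $4^{-m}$.
\end{lemma}
\begin{proof}
A sweep consists of a block of star updates, then snake updates, and then a second block of star updates. The edges at any given hub are updated in the order
\begin{equation}\label{eq:order}
i=2^{-m},\ldots,m-1,m,\ m,m-1,\ldots,2^{-m}.
\end{equation}
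Condition on the snake position during the second block, which leaves at most one possible hub. The sweep ends there only if the last update in \eqref{eq:order} selects the hub. This has probability at most $p4^{-m}/m^2$, which proves the second claim.

Neither $h_\ell$ nor $v_{\ell,2^{-m}}$ can move before the edge between them is first updated. These two vertices therefore have the same row of $R$, as well as the same height. So for the first claim we may assume that $x$ is not a hub.

The height then changes only through \emph{passages}. In a passage of length $k$, the chain enters a hub from a leaf $i$ and leaves to a leaf $i'$ at the $k$th subsequent update in \eqref{eq:order}. If the sweep ends at a hub, we regard the chain as having left at the last update in \eqref{eq:order}; this does not affect the final height. An entry at that last update does not change the height and is ignored.

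At most one passage begins in each block. Indeed, the snake position is fixed during a block, and once the chain has moved from a hub to a leaf, the edge between them is not updated again in that block. The total change in height is thus $\xi_1+\xi_2$, where $\xi_a$ is the change due to the passage beginning in block $a$, or zero if there is none.

Condition on the state at the start of block $a$. A passage can begin in this block only if that state is a leaf, say $v_{\ell,i}$. The chain enters the hub with probability at most $p(i/m)^2$. At each later update in \eqref{eq:order}, it remains there with probability at most $p$. So a passage of length $k$ has probability at most $p^k(i/m)^2$.

Consecutive elements of $I$ have ratio at most $2$ and difference at most $1$. Hence a passage of length $k$ has $|\xi_a|=|\log_2(i'/i)|\le k$ and $|i'-i|\le k$. If $k\le i/2$, the second inequality gives $|\xi_a|\le2k/i$. If $k>i/2$, the first gives $|\xi_a|\le2k^2/i$. In both cases $|\xi_a|\le\min\{k,2k^2/i\}$. Using $\cosh u-1\le u^2e^{|u|}$ and $p\le1/512$, we get
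\[
\E[\cosh(2\beta\xi_a)-1]\le\sum_{k\ge1}p^k\,\frac{i^2}{m^2}\cdot\frac{16\beta^2k^4}{i^2}\,256^k\le\frac{C_1p}{m^2}.
\]
The first claim follows, since $\cosh(\beta(\xi_1+\xi_2))\le\frac12\cosh(2\beta\xi_1)+\frac12\cosh(2\beta\xi_2)$ by convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
Let $\pi$ be given by Lemma~\ref{lem:core}. Then $\Lambda=O(K)$, and $\tGD=O(T)$ by Lemma~\ref{lem:GDfast}.

For the scan we use exponential tilting, as in Davies' method for heat kernels \cite{Davies}. Let $\widetilde R(x,y)=R(x,y)16^{\phi(y)-\phi(x)}$. By reversibility, the inequality $g(x)g(y)\le\frac12(g(x)^2+g(y)^2)$, and Lemma~\ref{lem:cosh}, every $g\in\ell^2(w)$ satisfies
\[
\langle g,\widetilde Rg\rangle_w=\sum_{x,y}w(x)R(x,y)\cosh\big(\beta(\phi(y)-\phi(x))\big)g(x)g(y)\le(1+\eta)\|g\|_w^2 .
\]
Fix $y=v_{K,i}$. Let $\theta=1/(1+2\eta)$ and $g=\sum_{t\ge0}\theta^t\widetilde R^t\mathbf 1_y$. The series converges because $\widetilde R$ is similar to the stochastic matrix $R$. Pairing the identity $g-\theta\widetilde Rg=\mathbf 1_y$ with $g$ gives
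\[
\frac\eta{1+2\eta}\|g\|_w^2\le\|g\|_w\sqrt{w(y)},
\qquad\text{so}\qquad
\|g\|_w\le\frac3\eta\,8^K\,\frac mi .
\]
Start the scan at $x_0=v_{0,m}$. Since $w(x_0)=1$, we have $g(x_0)\le\|g\|_w$. Also $16^{\phi(y)-\phi(x_0)}=16^K(m/i)^4$. It follows that
\[
\sum_{t\ge0}\theta^tR^t(x_0,y)=\frac{g(x_0)}{16^K(m/i)^4}\le\frac3\eta\,2^{-K}.
\]
Let $t_*=\lfloor K/(8\eta)\rfloor$, so that $\theta^{-t_*}\le e^{K/4}$. Sum over the $2m$ leaves $v_{K,i}$, and use the second claim of Lemma~\ref{lem:cosh} for the hubs:
\[
\Pr\nolimits_{x_0}(\tau^{\mathsf{SS}}\le t_*)\le\frac{6m}\eta\,e^{K/4}2^{-K}+t_*4^{-m}.
\]
Since $1/\eta\le m2^{m/4}$ and $24m\le K\le2^{m/4}$, the right side is $o(1)$. By Lemma~\ref{lem:core}(a),
\[
\tID>t_*=\Omega(Km^2/p)=\Omega(nTK).\qedhere
\]
\end{proof}

\subsection{A Fast Scan and Slow Glauber Dynamics}

\noindent\textbf{Construction.}
Now let $p=1/T$, $M=2^{42}$, and $r=\lceil2\log_2K\rceil$. For large $n$ we have $r\le m$ and $r^2\le K$. For each $0\le\ell\le2K$, the core has a path $q_{\ell,0},\ldots,q_{\ell,r}$, called a \emph{ladder}, with weights
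\[
w(q_{\ell,0})=M^\ell,\qquad w(q_{\ell,j})=p\,2^{j^2}M^\ell\quad(1\le j\le r).
\]
We call $q_{\ell,0}$ \emph{station} $\ell$. The exits are the tops $q_{\ell,r}$.

For $\ell\le K$ and $2\le k<r$, a \emph{chute of type $k$} joins $q_{\ell,k}$ to station $\ell+k^2$. It is a path with $9k^2+k+1\le10k^2$ new interior vertices, the $t$th of which has weight $16^tw(q_{\ell,k})$. The last interior vertex has weight at most
\begin{equation}\label{eq:chute}
p\,2^{41k^2}M^\ell=p\,2^{-k^2}\,w(q_{\ell+k^2,0}).
\end{equation}
So the weight grows by a factor of at least $16$ along every edge of a chute. Each station receives at most one chute of each type. Every component contains an exit, and $\log(w_{\max}/w_{\min})=O(K)$.

We embed this graph using $2r+4m\le n/2$ bits, written as $(j,u,a,a')$. The first $r$ bits encode $j\in\{0,\ldots,r\}$ as $1^j0^{r-j}$. The next $r$ bits hold $u\in\{0,e_1,\ldots,e_r\}$. The remaining bits encode positions $a$ and $a'$ on two snakes. Put $q_{\ell,j}=(j,0,3\ell,0)$. The interior of the chute from $q_{\ell,k}$ starts at $(k,e_k,3\ell,0)$ and proceeds in three stages:
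\begin{enumerate}
\item Increase $a'$ and $a$ alternately by one, starting with $a'$, until $(a,a')=(3\ell+3k^2,3k^2)$.
\item Decrease $j$ to $0$.
\item Decrease $a'$ to $0$.
\end{enumerate}

We check that there are no unintended edges. Distinct ladders are not adjacent, and neither are the interiors of chutes of different types. Only the first and last interior vertices of a chute have $a'=0$, and their ladder neighbors are the intended ones. Within a chute, stages 1 and 2 together are monotone in each of $j,a,a'$, as are stages 2 and 3. Stages 1 and 3 differ in $j$ by $k\ge2$. So a chute has no chords. Finally, on the chute from $q_{\ell,k}$, interior vertices with $j\ge1$ have $a-a'\in\{3\ell-1,3\ell\}$, and those with $j\le1$ have $a=3\ell+3k^2$. Two adjacent vertices both have $j\ge1$ or both have $j\le1$. So the interiors of distinct chutes of the same type are not adjacent.

\medskip\noindent\textbf{The Scan.}
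The first $r$ updates of a sweep treat the edges of each ladder from bottom to top, so the scan can climb a ladder in one sweep.

\begin{lemma}\label{lem:SSfast}
For this core, $\max_x\E_x\tau^{\mathsf{SS}}=O(T)$.
\end{lemma}
\begin{proof}
By the Markov property, it suffices to show that from every state, an exit is hit within $O(T)$ sweeps with probability bounded below by a positive constant.

For $j\ge2$, an update of the edge $q_{\ell,j-1}q_{\ell,j}$ selects $q_{\ell,j-1}$ with probability at most $2^{1-2j}$. These bounds sum to at most $1/6$. So a sweep started at $q_{\ell,j}$ with $j\ge2$ ends at the exit with probability at least $5/6$.

A sweep started at a station ends at the exit with probability at least $\frac{2p}{1+2p}\cdot\frac56\ge p/2$. By \eqref{eq:chute}, it moves at all with probability at most $2p+\sum_{k\ge2}p2^{-k^2}\le3p$. From a station, therefore,
\[
\Pr(\tau^{\mathsf{SS}}\le T)\ge\sum_{t=0}^{T-1}(1-3p)^t\,\frac p2\ge\frac{1-e^{-3}}6\ge\frac17 .
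\]
The same bound holds from $q_{\ell,1}$, because the first update of a sweep has the same outcome distribution from $q_{\ell,1}$ as from $q_{\ell,0}$.

It remains to consider a start inside a chute. Number the vertices of the chute $0,\ldots,J$ from the ladder to the station, so that $J=O(r^2)$. Stop the chain as soon as it reaches either end, even in the middle of a sweep, and let $Y_t$ be its position after $t$ sweeps. Each coordinate is updated once per sweep, so the chain cannot reverse direction within a sweep. From an interior vertex, it fails to advance with probability at most $2/17$, and it retreats by $h$ with probability at most $17^{-h}$. Hence, for $0<Y_t<J$,
\[
\E\big[2^{Y_t-Y_{t+1}}\mid Y_t\big]\le\frac12+\frac2{17}+\sum_{h\ge1}\Big(\frac2{17}\Big)^h<\frac45 .
\]
So the chain stops at $0$ with probability at most $1/2$, and it has not stopped after $t$ sweeps with probability at most $2^J(4/5)^t$. With probability at least $1/4$, it thus reaches the station within $O(r^2)=O(T)$ sweeps. It then stays there for the rest of that sweep with probability at least $1-3p$, and the previous case applies.
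\end{proof}

\noindent\textbf{Glauber Dynamics.}
Under random updates, each rung of a ladder gives a constant chance of falling down a chute.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let $\pi$ be given by Lemma~\ref{lem:core}. Then $\Lambda=O(K)$, and $\tID=O(T)$ by Lemma~\ref{lem:SSfast}.

Start the core Glauber dynamics at station $0$, and cut its trajectory into \emph{excursions} at the times when it is at a station. A holding step at a station counts as an excursion. Give \emph{rank} $k$ to the vertices $q_{\ell,k}$ and to the interior vertices of chutes of type $k$. The rank of an excursion is the largest rank that it visits.

Deleting the stations leaves disjoint trees, each made of the rest of one ladder and the interiors of its outgoing chutes. A nontrivial excursion from a station $\ell\le K$ enters the tree of a single ladder $\ell'\le\ell$. If the excursion has rank $k$, then it ends at a station of index at most $\ell+k^2$, and it visits an exit only if $k=r$.

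By \eqref{eq:chute} and the choice of $w(q_{\ell,1})$, the first step goes to rank $j\ge1$ with probability at most $4p2^{-j}/n$. The excursion can pass from rank $k\ge1$ to a higher rank only along the edge from $q_{\ell',k}$ to $q_{\ell',k+1}$. Let $2\le k<r$. At each visit to $q_{\ell',k}$, the chain takes this edge with probability at most $1/n$. By the gambler's ruin estimate, it enters the chute and reaches its station without returning with probability at least
\[
\frac1n\cdot\frac{16}{17}\cdot\frac{15}{16}\ge\frac1{2n}.
\]
So an excursion at rank $k$ goes on to reach rank $k+1$ with probability at most $2/3$. For $1\le k\le r$, it follows that
\[
\Pr(\text{rank}\ge k)\le\frac{4p}n\Big(\sum_{j=1}^k2^{-j}(2/3)^{k-j-1}+\sum_{j>k}2^{-j}\Big)\le\frac{22p}n\Big(\frac23\Big)^k .
\]

Consequently, in an excursion from any station $\ell\le K$, the positive part of the change in station index has expectation at most $C_2p/n$, where $C_2=22\sum_{k\ge1}k^2(2/3)^k$. Since $(2/3)^r\le1/K$, the excursion visits an exit with probability at most $22p/(nK)$.

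The first $t$ steps are covered by the first $t$ excursions. Stop the sequence of excursions when the station index first exceeds $K$. By Markov's inequality, this happens within $t$ excursions with probability at most $C_2pt/(nK)$. A union bound over the excursions up to this stopping time gives
\[
\Pr(\tau^{\mathsf{GD}}\le t)\le\frac{(C_2+22)\,pt}{nK}.
\]
This is at most $1/2$ for $t=\lfloor nTK/(2C_2+44)\rfloor$. Lemma~\ref{lem:core}(a) now gives $\tGD=\Omega(nTK)$.
\end{proof}

\begin{thebibliography}{HDMR16}

\bibitem[AAV16]{AAV} A.~Anshu, I.~Arad, and T.~Vidick. Simple proof of the detectability lemma and spectral gap amplification. \emph{Phys. Rev. B}, 93:205142, 2016.

\bibitem[BE02]{BE} O.~Bousquet and A.~Elisseeff. Stability and generalization. \emph{J. Mach. Learn. Res.}, 2:499--526, 2002.

\bibitem[BR26]{BR} A.~Blanca and M.~T.~Rafid. Optimal mixing of the systematic scan dynamics via approximate tensorization of entropy. arXiv:2609.05750, 2026.

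\bibitem[CLM25]{CLM} I.~Chlebicka, K.~\L atuszy\'nski, and B.~Miasojedow. Solidarity of Gibbs samplers: the spectral gap. \emph{Ann. Appl. Probab.}, 2025. arXiv:2304.02109.

\bibitem[Dav87]{Davies} E.~B.~Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.}, 109, 1987.

\bibitem[DS96]{DS} P.~Diaconis and L.~Saloff-Coste. Logarithmic Sobolev inequalities for finite Markov chains. \emph{Ann. Appl. Probab.}, 6:695--750, 1996.

\bibitem[Gao15]{Gao} J.~Gao. Quantum union bounds for sequential projective measurements. \emph{Phys. Rev. A}, 92:052331, 2015.

\bibitem[GM24]{GM} J.~Gaitonde and E.~Mossel. Comparison theorems for the mixing times of systematic and random scan dynamics. arXiv:2410.11136, 2024.

\bibitem[HDMR16]{HDMR} B.~He, C.~De~Sa, I.~Mitliagkas, and C.~R\'e. Scan order in Gibbs sampling: models in which it matters and bounds on how much. In \emph{NeurIPS}, 2016.

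\bibitem[Kau58]{Kautz} W.~H.~Kautz. Unit-distance error-checking codes. \emph{IRE Trans. Electronic Computers}, EC-7:179--180, 1958.

\bibitem[KJQ26]{KJQ} Y.~Kwon, G.~Jones, and Q.~Qin. Solidarity of spectral gaps for component-wise Markov chains. arXiv:2604.23229, 2026.

\bibitem[Kwo26]{Kwon} Y.~Kwon. Cost comparisons for random and deterministic scans in component-wise Markov chains. arXiv:2610.01121, 2026.

\bibitem[LP17]{LP} D.~A.~Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}. AMS, second edition, 2017.

\bibitem[Mic97]{Miclo} L.~Miclo. Remarques sur l'hypercontractivit\'e et l'\'evolution de l'entropie pour des cha\^ines de Markov finies. In \emph{S\'eminaire de Probabilit\'es XXXI}, 1997.

\bibitem[NJN19]{NJN} D.~Nagaraj, P.~Jain, and P.~Netrapalli. SGD without replacement: sharper rates for general smooth convex functions. In \emph{ICML}, 2019.

\bibitem[OV22]{OV} R.~O'Donnell and R.~Venkateswaran. The quantum union bound made easy. In \emph{SOSA}, 2022.

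\bibitem[RPCD26]{RPCD} Tight complexity of randomly permuted coordinate descent. Preprint, arXiv:2612.09654, 2026.

\bibitem[RR16]{RR} G.~O.~Roberts and J.~S.~Rosenthal. Surprising convergence properties of some simple Gibbs samplers under various scans. \emph{Int. J. Statist. Probab.}, 5(1), 2016.

\bibitem[SLY15]{SLY} R.~Sun, Z.-Q.~Luo, and Y.~Ye. On the efficiency of random permutation for ADMM and coordinate descent. arXiv:1503.06387, 2015.

\end{thebibliography}
\end{document}
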